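\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\tS}{\widetilde S}
\newcommand{\tT}{\widetilde T}
\newcommand{\diff}{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ergodic integrals by counting rectangles]{Ergodic integrals of self-similar translation flows on Abelian covers by counting rectangles}
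\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Artigiani, Castorrini, Ravotti and Tumarkin for ergodic integrals of self-similar translation flows on $\Z^d$-covers, relative to Maharam measures. It uses one finite matrix in place of transfer operators on anisotropic Banach spaces. The non-degeneracy properties of this matrix all follow from one observation: a finite union of stable and unstable segments which is invariant under a pseudo-Anosov map has zero length. The formula was known for small Maharam parameters and differentiable observables. We obtain it for all parameters and all continuous compactly supported observables, uniformly in the starting point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A translation flow is \emph{self-similar} if it runs along the stable foliation of a linear pseudo-Anosov map. When the map lifts to a $\Z^d$-cover and commutes with the deck group, the lifted flow preserves a family of infinite measures $\mu_r$, indexed by $r\in\R^d$. These are the \emph{Maharam measures}: the deck transformation labelled by $k$ multiplies $\mu_r$ by $e^{r\cdot k}$.

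Artigiani, Castorrini, Ravotti and Tumarkin \cite{ACRT} determined the size of the ergodic integrals at $\mu_r$-typical points, for $r$ close to zero. This is the main dynamical result of their paper. It is the last of the five theorems in their introduction, and its precise version is \cite[Theorem 6.2]{ACRT}. We show that it follows from counting the Markov rectangles crossed by a long orbit.

\subsection{Some previous results}
The proof in \cite{ACRT} extends the treatment of Lebesgue measure in \cite{BFRT}. It constructs anisotropic spaces of distributions, proves a Lasota--Yorke inequality, and analyses the peripheral spectrum with leafwise measures. Aperiodicity is deduced from the ergodicity of the lifted flow, which is imported from \cite{Tum,BFRT}. Finally, the ends of the orbit are smoothed at all scales, and this step requires $r$ to be small. None of these ingredients is used below.

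Our method belongs to an older, symbolic line of work. Ergodic integrals were reduced to local limit theorems for the renormalizing dynamics in \cite{LS,SS} for horocycle flows, and in \cite{ADDS} for the infinite staircase. Dolgopyat and Sarig \cite{DS} treat Maharam measures on the staircase, beyond the self-similar case, with inhomogeneous Markov chains. They also squeeze observables between simpler ones, as we do. Pollicott and Sharp \cite{PS} applied the Markov coding of pseudo-Anosov maps to Abelian covers.

Our matrix of Laurent polynomials is a version of the one behind McMullen's Teichm\"uller polynomial \cite{McM}, and of the level-counting cocycle of Tumarkin \cite{Tum}. The latter paper proves aperiodicity and computes the Maharam measures in the Rauzy--Veech coding; see also \cite{BFKT}. The Fourier argument in \S\ref{sec:llt} is the classical one of Nagaev and Guivarc'h--Hardy \cite{Nag,GH}.

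What we add is the short geometric Lemma~\ref{lem:rigid}, which settles irreducibility, aperiodicity and non-degeneracy of the variance together, and Proposition~\ref{prop:key}, which both identifies the terms of the formula and proves it.

\subsection{Setting}
The setting is that of \cite{ACRT}. Let $S$ be a compact connected translation surface. Let $T\colon S\to S$ be a linear pseudo-Anosov map, with derivative $\operatorname{diag}(\lambda^{-1},\lambda)$ in translation charts, where $\lambda>1$. Let $p\colon\tS\to S$ be a connected unbranched regular cover with deck group $\{D_k:k\in\Z^d\}\cong\Z^d$. We assume that $T$ has a lift $\tT$ which commutes with every $D_k$.

On both surfaces, $\phi_t$ is the horizontal unit speed flow. A \emph{horizontal segment} is a compact piece of an orbit, and $\diff s$ denotes length along it.

Fix a continuous map $\xi\colon\tS\to\R^d$ with $\xi\circ D_k=\xi+k$. In \cite{ACRT} it is a primitive of a vector of harmonic forms. The \emph{Frobenius function} $F=\xi\circ\tT-\xi$ descends to $S$, and we put
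\[
\cL_rg=(e^{r\cdot F}g)\circ T^{-1}.
\]

\subsection{Main results I: the leading eigendata}
The asymptotic formula involves the leading eigenvalue and eigenvectors of $\cL_r$. Our first result produces them without reference to a Banach space.

\begin{bigthm}[Leading eigendata]\label{thm:A}
For every $r\in\R^d$ there is a unique triple, consisting of a number $\rho(r)>0$, a probability measure $\nu_r$ on $S$, and a non-zero family $\ell_r$ of locally finite measures on the horizontal leaves, such that
\begin{equation}\label{eq:eigen}
\lim_{n\to\infty}\rho(r)^{-n}\int_J\psi\,\cL_r^ng\diff s=\nu_r(g)\int_J\psi\diff\ell_r
\end{equation}
for all horizontal segments $J$ and all continuous functions $g$ on $S$ and $\psi$ on $J$.

The function $\log\rho$ is real analytic, with positive definite Hessian. If $\widetilde\nu_r$ is the deck-invariant lift of $\nu_r$, then $\mu_r=e^{r\cdot\xi}\,\widetilde\nu_r$ is a flow-invariant Radon measure with $\mu_r\circ D_k=e^{r\cdot k}\mu_r$, and $\mu_r$-almost every orbit is defined for all times.
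\end{bigthm}

\subsection{Main results II: asymptotics of ergodic integrals}
Let $\beta=\nabla\log\rho(r)$, and let $\Sigma=-\nabla^2\log\rho(r)$, a symmetric negative definite matrix. For $x\in\tS$, define
\begin{gather}
Y_n(x)=\frac{\xi(\tT^nx)-n\beta}{\sqrt n},\qquad Z_n(x)=\tfrac12\,Y_n(x)\cdot\Sigma^{-1}Y_n(x),\notag\\
\Delta_r(p(x),L)=\int_{\phi_{[0,L]}(x)}e^{-r\cdot(\xi-\xi(x))}\diff\ell_r,\label{eq:Delta}
\end{gather}
where $\ell_r$ has been lifted to $\tS$.

\begin{bigthm}[Asymptotics of ergodic integrals]\label{thm:B}
Let $r\in\R^d$. Let $f$ be a bounded Borel function on $\tS$ which has compact support and is continuous at $\mu_r$-almost every point. Write $n=\lceil\log_\lambda t\rceil$. Then
\[
\int_0^tf(\phi_sx)\diff s=\frac{(\lambda\rho(r))^n\,e^{-r\cdot\xi(\tT^nx)}}{(2\pi n)^{d/2}\sqrt{\det(-\Sigma)}}
\left(\mu_r(f)\,\Delta_r\Big(T^np(x),\frac t{\lambda^n}\Big)e^{Z_n(x)}+o(1)\right)
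\]
as $t\to\infty$, uniformly over all $x\in\tS$ whose orbit is defined up to time $t$.

Moreover, under every probability measure which is absolutely continuous with respect to $\mu_r$,
\[
Z_n\longrightarrow\tfrac12\,Z\cdot\Sigma^{-1}Z\quad\text{in distribution},\qquad\text{where }Z\sim\mathcal N(0,-\Sigma).
\]
\end{bigthm}

Taking $r$ small and $f\in C^1_c(\tS)$ with $\mu_r(f)\ne0$, and factoring out $\mu_r(f)$, we recover \cite[Theorem 6.2]{ACRT}.

\begin{remark}
The following comparison of notation is not used in the proofs. The eigendata $\rho(r),\nu,\ell_+$ of \cite{ACRT} are normalized so that $\rho(r)^{-n}\cL_r^ng\to\nu(g)\ell_+$ and $\nu(1)=1$. This is \eqref{eq:eigen} for smooth test functions, which already determine the triple. Hence their eigendata and their measure $\mu_r$ are ours. Their centering $\nu_T(F)$ and their matrix $\Sigma$ are the gradient and minus the Hessian of $\log\rho$, so $Z_n$ is also the same.

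We have corrected two misprints. First, the displayed definition of $\Delta_r$ in \cite[\S6]{ACRT} has $-r$ in place of $r$; the function obtained at the end of the proof there is \eqref{eq:Delta}. Second, the limit of $Z_n$ is printed there as $-\frac12(Z+\xi(x))\cdot\Sigma^{-1}(Z+\xi(x))$. The sign must be reversed because $Z_n\le0$, and the shift disappears because the initial position contributes only $\xi(x)/\sqrt n$ to $Y_n$.
\end{remark}

\subsection{A road map to the proof of Theorem~\ref{thm:B}}
The proof has three steps.
\medskip

\underline{Step 1: counting.} We lift a Markov partition to a tiling of $\tS$. The number of times that the $\tT^{-n}$-image of one tile crosses another is a Fourier coefficient of an entry of $M(r+i\theta)^n$, for a finite matrix $M$.
\medskip

\underline{Step 2: non-degeneracy.} Each possible obstruction to Gaussian asymptotics for these numbers produces a non-constant eigenfunction of $\tT$ which is constant on tiles. Its jump set would project to an invariant union of segments of finite positive length, which is impossible.
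\medskip

\underline{Step 3: squeezing.} For $f\ge0$, the ergodic integral lies between two finite linear combinations of crossing numbers. By positivity, the ends of the orbit need no separate analysis.
\medskip

Apart from basic measure theory and Fourier analysis, we quote three classical facts: the existence of Markov partitions, the Perron--Frobenius theorem, and the analyticity of a simple eigenvalue of a matrix. Each is stated where it is used.

\subsection{Future directions}
The other main results of \cite{ACRT} concern the spectrum on anisotropic spaces, invariant distributions and Hausdorff dimension. We neither use nor reprove them. Our argument sees only the leading eigenvalue, and it would be interesting to know how much of the lower spectrum can be detected in ergodic integrals by counting.

\subsection{Organization of the paper}
Steps 1 and 2 occupy Section~\ref{sec:matrix}. In Section~\ref{sec:measures} we build the Maharam measures and prove the central limit theorem for $Y_n$. Section~\ref{sec:integrals} contains Step 3 and the proofs of both theorems.

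\section{The counting matrix}\label{sec:matrix}
In this section we estimate how often an iterated rectangle crosses a fixed one.

\subsection{Tiles and crossings}
Every pseudo-Anosov map has a Markov partition \cite{FS}. That is, $S$ is a finite union of closed rectangles $\Omega_a$, $a\in\cA$, with horizontal and vertical sides, whose interiors are embedded, pairwise disjoint and free of singular points, and
\begin{equation}\label{eq:markov}
TH\subset H,\qquad T^{-1}V\subset V,
\end{equation}
where $H$ is the union of the horizontal sides and $V$ is the union of the vertical sides.

Choose a lift $R_{a,0}$ of each $\Omega_a$. We call the rectangles $R_{a,k}=D_kR_{a,0}$ \emph{tiles}. On $R_{a,k}$ we have $\xi=k+O(1)$, uniformly in $a$ and $k$.

A \emph{horizontal crossing} of a tile is a horizontal path in it from the left side to the right side. \emph{Vertical crossings} are defined likewise. A horizontal path running along sides of tiles is always regarded as a limit of paths just above it, and a vertical one as a limit from the right. The maps $\tT$ and $D_k$ respect this convention. The tiles then cut every horizontal segment into horizontal crossings, except that the first and last pieces may be incomplete.

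For tiles $R,R'$ and $n\ge0$, let $N_n(R,R')$ be the number of components of $\tT^{-n}(\operatorname{int}R)\cap\operatorname{int}R'$. We write $R\to R'$ if $N_1(R,R')>0$.

\begin{lemma}\label{lem:cross}
If $P$ is a horizontal crossing of $R$, then $\tT^{-n}P$ is a concatenation of horizontal crossings, of which $N_n(R,R')$ belong to $R'$. If $Q$ is a vertical crossing of $R'$, then $\tT^nQ$ is a concatenation of vertical crossings, of which $N_n(R,R')$ belong to $R$. The ordered lists of tiles crossed do not depend on the choice of $P$ or $Q$.
\end{lemma}

\begin{proof}
By \eqref{eq:markov}, the vertical sides of $\tT^{-n}R$ miss the interior of $R'$, and the horizontal sides of $R'$ miss the interior of $\tT^{-n}R$. So each component is a rectangle with the full width of $R'$ and the full height of $\tT^{-n}R$. As $R'$ varies, these rectangles fill $\tT^{-n}R$ side by side. As $R$ varies, they fill $R'$ one above another.
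\end{proof}

It follows that $N_{n+n'}(R,R'')=\sum_{R'}N_n(R,R')N_{n'}(R',R'')$. Also $N_n(D_kR,D_kR')=N_n(R,R')$. For $z\in\C^d$, define the $\cA\times\cA$ matrix $M(z)$ by the case $n=1$ of
\begin{equation}\label{eq:power}
\big(M(z)^n\big)_{ab}=\sum_{k\in\Z^d}N_n(R_{a,k},R_{b,0})\,e^{z\cdot k}.
\end{equation}
The sums are finite, and the two preceding identities give \eqref{eq:power} for every $n$. If a vector $w\in\C^{\cA}$ is extended to all tiles by $w(R_{a,k})=e^{-z\cdot k}w_a$, then
\begin{equation}\label{eq:extend}
M(z)w=\eta w\quad\Longleftrightarrow\quad\sum_{R'}N_1(R,R')\,w(R')=\eta\,w(R)\ \text{ for all tiles }R.
\end{equation}

\subsection{The peripheral spectrum}
The next lemma is where the connectedness of $\tS$ enters.

\begin{lemma}\label{lem:rigid}
Let $\zeta$ be a complex function on the set of tiles. Suppose that, for some $z\in\C^d$ and $\gamma\ne0$,
\[
\zeta(D_kR)=e^{-z\cdot k}\zeta(R)\ \text{ for all }k,R,\qquad\zeta(R')=\gamma\,\zeta(R)\ \text{ whenever }R\to R'.
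\]
Then $\zeta$ is constant.
\end{lemma}

\begin{proof}
View $\zeta$ as a step function on $\tS$. Then $\zeta\circ\tT^{-1}=\gamma\zeta$ Lebesgue almost everywhere. Consider the union of all non-trivial segments across which $\zeta$ jumps. It is mapped onto itself by $\tT$ and by the deck group. Its projection to $S$ is therefore a finite union of horizontal and vertical segments which $T$ maps onto itself. But $T$ divides the total horizontal length by $\lambda$ and multiplies the total vertical length by $\lambda$, so both lengths vanish.

Thus tiles which share a segment have the same value. Any two tiles are joined by a chain of such neighbours, because $\tS$ stays connected when the discrete set of corners and singular points is removed.
\end{proof}

Fix $r\in\R^d$ for the rest of the paper.

\begin{lemma}\label{lem:irred}
The non-negative matrix $M(r)$ is irreducible.
\end{lemma}

\begin{proof}
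Let $\cA'\subset\cA$ be a non-empty set such that $a\in\cA'$ and $M(r)_{ab}>0$ imply $b\in\cA'$. The set $U=\bigcup_{a\in\cA'}\Omega_a$ satisfies $T^{-1}U\subset U$. Since $T$ preserves area, $T^{-1}U=U$ up to a null set. So the indicator function of the tiles over $U$ satisfies the hypotheses of Lemma~\ref{lem:rigid} with $z=0$ and $\gamma=1$. Hence $\cA'=\cA$.
\end{proof}

By the Perron--Frobenius theorem, the spectral radius $\Lambda=\Lambda(r)>0$ of $M(r)$ is an algebraically simple eigenvalue. It has a positive right eigenvector $u$ (a column) and a positive left eigenvector $v$ (a row), which we normalize by $\sum_av_au_a=1$. Put $u(R_{a,k})=e^{-r\cdot k}u_a$ and $v(R_{a,k})=e^{r\cdot k}v_a$. Then
\begin{equation}\label{eq:uv}
\sum_{R'}N_1(R,R')u(R')=\Lambda u(R),\qquad\sum_Rv(R)N_1(R,R')=\Lambda v(R').
\end{equation}
In particular, $K(R,R')=N_1(R,R')u(R')/(\Lambda u(R))$ satisfies $\sum_{R'}K(R,R')=1$.

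A simple eigenvalue and its spectral projection depend holomorphically on the matrix \cite[Chapter II]{Kato}. So $\Lambda(\cdot)$ extends holomorphically near $r$, and we set
\[
\beta=\nabla\log\Lambda(r),\qquad\Gamma=\nabla^2\log\Lambda(r).
\]
We will see in \S\ref{sec:proofA} that $\Lambda=\lambda\rho(r)$. Thus $\beta$ is the vector of the introduction, and $\Gamma=-\Sigma$.

\begin{proposition}\label{prop:spec}
\textup{(i)} If $\theta\in\R^d$ and $M(r+i\theta)$ has an eigenvalue $\eta$ with $|\eta|\ge\Lambda$, then $\theta\in2\pi\Z^d$ and $\eta=\Lambda$.

\textup{(ii)} The matrix $\Gamma$ is positive definite.
\end{proposition}

\begin{proof}
(i) We begin as in Wielandt's argument \cite{Wie}. Extend an eigenvector $w$ to all tiles as in \eqref{eq:extend}, and put $\zeta=w/u$ and $\gamma=\eta/\Lambda$. Then
\[
\zeta(D_kR)=e^{-i\theta\cdot k}\zeta(R),\qquad\sum_{R'}K(R,R')\zeta(R')=\gamma\,\zeta(R).
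\]
The modulus $|\zeta(R_{a,k})|$ depends only on $a$. At a tile $R$ where it is maximal, strict convexity of the disc forces $|\gamma|=1$ and $\zeta(R')=\gamma\zeta(R)$ whenever $R\to R'$. The modulus is maximal at these $R'$ too, and hence at every tile by Lemma~\ref{lem:irred}. By Lemma~\ref{lem:rigid}, $\zeta$ is a non-zero constant. So $\gamma=1$ and $e^{-i\theta\cdot k}=1$ for all $k$.

(ii) Let $y\in\R^d$. Let $u_s$ be a positive right eigenvector of $M(r+sy)$, smooth in $s$, with $u_0=u$, and extend it to all tiles as in \eqref{eq:extend}. Put
\[
\varphi_s(R,R')=\log u_s(R')-\log u_s(R)-\log\Lambda(r+sy).
\]
This is invariant under the deck group, and $\sum_{R'}N_1(R,R')e^{\varphi_s(R,R')}=1$. With dots denoting derivatives at $s=0$, we get
\[
\sum_{R'}K(R,R')\big(\ddot\varphi(R,R')+\dot\varphi(R,R')^2\big)=0.
\]
Here $\ddot\varphi(R_{a,k},R_{b,l})=c_b-c_a-y\cdot\Gamma y$, where $c_a$ is the second derivative of $\log u_s(R_{a,0})$. Take $R=R_{a,0}$, multiply by $v_au_a$, and sum over $a$. The terms $c_b-c_a$ cancel, because $\sum_{a,l}v_au_aK(R_{a,0},R_{b,l})=v_bu_b$. What remains is
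\[
y\cdot\Gamma y=\sum_{a,R'}v_au_a\,K(R_{a,0},R')\,\dot\varphi(R_{a,0},R')^2\ge0.
\]
If equality holds, then $\dot\varphi(R,R')=0$ whenever $R\to R'$. Lemma~\ref{lem:rigid} then applies to $\zeta=\exp(\dot u/u)$, with $z=y$ and $\gamma=e^{y\cdot\beta}$, and gives $y=0$.
\end{proof}

\subsection{Gaussian asymptotics}\label{sec:llt}
Let $G(y)=(2\pi)^{-d/2}(\det\Gamma)^{-1/2}e^{-y\cdot\Gamma^{-1}y/2}$ be the density of $\mathcal N(0,\Gamma)$.

\begin{definition}
For a sequence $A=(A_n)$ of finitely supported functions on $\Z^d$ and a number $c$, let
\[
\varepsilon_n(A,c)=\Big|\sum_kA_n(k)-c\Big|+\sup_k\Big|n^{d/2}A_n(k)-c\,G\Big(\frac{k-n\beta}{\sqrt n}\Big)\Big|.
\]
We say that $A$ is \emph{Gaussian of mass $c$} if $\varepsilon_n(A,c)\to0$.
\end{definition}

This property is linear in $(A,c)$. It is preserved when $A_n(k)$ is replaced by $A_{n-j}(k+l)$ for fixed $j$ and $l$, since $G$ is uniformly continuous and vanishes at infinity.

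\begin{proposition}\label{prop:llt}
For every $\theta\in\R^d$,
\begin{equation}\label{eq:B}
B_n(\theta):=\Lambda^{-n}e^{-i\sqrt n\,\beta\cdot\theta}M\big(r+i\theta/\sqrt n\big)^n\longrightarrow e^{-\theta\cdot\Gamma\theta/2}\,uv.
\end{equation}
For all tiles $R,R'$, the sequence $k\mapsto\Lambda^{-n}e^{r\cdot k}N_n(D_kR,R')$ is Gaussian of mass $u(R)v(R')$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:spec}(i), the other eigenvalues of $M(r)$ have modulus less than $\Lambda$. So there is $\kappa<1$ such that, uniformly for small $\theta$,
\begin{gather*}
M(r+i\theta)^n=\Lambda(r+i\theta)^n\big(uv+O(|\theta|)\big)+O(\kappa^n\Lambda^n),\\
\log\Lambda(r+i\theta)=\log\Lambda+i\beta\cdot\theta-\tfrac12\theta\cdot\Gamma\theta+O(|\theta|^3).
\end{gather*}
This gives \eqref{eq:B}. On the rest of $[-\pi,\pi]^d$, Proposition~\ref{prop:spec}(i) and compactness give $M(r+i\theta)^n=O(\kappa^n\Lambda^n)$, after increasing $\kappa<1$ if necessary. Since $\Gamma$ is positive definite, these estimates yield constants $C,\delta>0$ with $\|B_n(\theta)\|\le Ce^{-\delta|\theta|^2}$ on the cube $\sqrt n\,[-\pi,\pi]^d$. So $B_n$, cut off to this cube, converges in $L^1(\R^d)$.

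Fourier inversion in \eqref{eq:power} gives
\[
n^{d/2}\Lambda^{-n}e^{r\cdot k}N_n(R_{a,k},R_{b,0})=\frac1{(2\pi)^d}\int_{\sqrt n[-\pi,\pi]^d}B_n(\theta)_{ab}\,e^{-i\theta\cdot(k-n\beta)/\sqrt n}\diff\theta.
\]
The right side equals $u_av_b\,G((k-n\beta)/\sqrt n)+o(1)$, uniformly in $k$. Also
\[
\sum_k\Lambda^{-n}e^{r\cdot k}N_n(R_{a,k},R_{b,0})=B_n(0)_{ab}\to u_av_b.
\]
This proves the claim for $R_{a,0}$ and $R_{b,0}$. The general case follows from the identity $N_n(D_kR_{a,l},R_{b,l'})=N_n(R_{a,k+l-l'},R_{b,0})$.
\end{proof}

\section{Maharam measures}\label{sec:measures}
We now turn the vectors $u$ and $v$ into measures, by the usual construction of Markov measures from eigenvectors.

\subsection{Measures on leaves}

\begin{lemma}\label{lem:leaf}
There are non-atomic measures $m$ on the horizontal leaves of $\tS$ and $m^\perp$ on the vertical leaves, finite and positive on non-trivial segments, with the following properties. A horizontal crossing of $R$ has mass $u(R)$, and a vertical one has mass $v(R)$. Translation between parallel crossings of a tile preserves the measures. Finally,
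\[
m\circ\tT^{-1}=\Lambda m,\quad m\circ D_k=e^{-r\cdot k}m,\qquad m^\perp\circ\tT=\Lambda m^\perp,\quad m^\perp\circ D_k=e^{r\cdot k}m^\perp.
\]
\end{lemma}

\begin{proof}
Let $P$ be a horizontal crossing of $R$ and let $j\ge0$. By Lemma~\ref{lem:cross}, $P$ is partitioned into intervals $\tT^jP'$, where $P'$ is a horizontal crossing of some tile $R'$. We call them \emph{intervals of order $j$}. These partitions are nested, have mesh $O(\lambda^{-j})$, and are the same on all horizontal crossings of $R$. Give $\tT^jP'$ the mass $\Lambda^{-j}u(R')$. By \eqref{eq:uv}, the masses are additive under subdivision.

Choose $j_0$ so large that every crossing contains at least two intervals of order $j_0$. Consider the ratio of the mass of an interval of order $j+j_0$ to that of the interval of order $j$ containing it. By deck invariance, these ratios range over a finite set independent of $j$, and they are all less than $1$. So the masses tend to zero uniformly on $P$ as $j\to\infty$. They are therefore the increments of a continuous strictly increasing function on $P$, which defines $m$.

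The scaling relations hold on all intervals of order at least $1$, hence in general. The construction of $m^\perp$ is the same, with the mass $\Lambda^{-j}v(R')$ given to $\tT^{-j}Q'$ for each vertical crossing $Q'$ of $R'$.
\end{proof}

\subsection{The invariant measure}
Let $\mu$ be the Radon measure on $\tS$ which on each tile is the product of horizontal length and $m^\perp$. Then $\mu\circ D_k=e^{r\cdot k}\mu$. The measures $e^{-r\cdot\xi}\mu$ and $e^{r\cdot\xi}m$ are deck-invariant, so they are the lifts of a finite measure $\nu$ on $S$ and of a family $\ell$ of measures on its horizontal leaves. Replacing $(u,v)$ by $(u/c,cv)$ for a suitable $c>0$, we assume from now on that $\nu(S)=1$.

The product structure persists on each rectangle $\tT^{-j}R$ with $j\ge0$. Indeed, this rectangle is a row of full-width strips of tiles, and by Lemma~\ref{lem:leaf} all these strips carry the same vertical measure. Explicitly, let $Q$ be a vertical crossing of $R$, and let $P_y$ be the horizontal crossing through $y\in Q$. For Borel $f\ge0$,
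\begin{equation}\label{eq:product}
\int_{\tT^{-j}R}f\diff\mu=\Lambda^{-j}\int_Q\Big(\int_{\tT^{-j}P_y}f\diff s\Big)\diff m^\perp(y).
\end{equation}

\begin{lemma}\label{lem:inv}
The flow is defined for all times at $\mu$-almost every point, and it preserves $\mu$.
\end{lemma}

\begin{proof}
The closed sets $V_j=p^{-1}(T^{-j}V)$ decrease. Their intersection $E$ is countable, since $T^{-j}V$ consists of $2|\cA|$ segments of length $O(\lambda^{-j})$. Each horizontal leaf is $\mu$-null, because $m^\perp$ has no atoms. So almost every orbit avoids both $E$ and the singular points.

For such an orbit and fixed $\tau>0$, the compact set $\phi_{[0,\tau]}(x)$ misses $V_j$ for all large $j$. It then stays in a single rectangle $\tT^{-j}R$, where horizontal translation preserves $\mu$ by \eqref{eq:product}. Thus $\phi_\tau$ preserves $\mu$ on an increasing sequence of sets whose union has full measure.
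\end{proof}

\subsection{The central limit theorem}
Recall that $Y_n=(\xi\circ\tT^n-n\beta)/\sqrt n$.

\begin{proposition}\label{prop:clt}
Under every probability measure absolutely continuous with respect to $\mu$, the sequence $Y_n$ converges in distribution to $\mathcal N(0,\Gamma)$.
\end{proposition}

\begin{proof}
Let $Q$ be a vertical crossing of $R_{b,0}$. It contains $N_n(R_{a,k},R_{b,0})$ intervals of order $n$ which $\tT^n$ maps into $R_{a,k}$. Each has mass $\Lambda^{-n}e^{r\cdot k}v_a$, and on each we have $\xi\circ\tT^n=k+O(1)$. By \eqref{eq:power} and \eqref{eq:B}, for fixed $\theta\in\R^d$,
\[
\int_Qe^{i\theta\cdot Y_n}\diff m^\perp=\big(vB_n(\theta)\big)_b+O(n^{-1/2})\longrightarrow e^{-\theta\cdot\Gamma\theta/2}\,m^\perp(Q).
\]
So the limit law holds for the normalized measure $m^\perp$ on $Q$. For fixed $j$ and $k$ we have
\[
Y_n\circ\tT^{-j}D_k=\sqrt{1-j/n}\;Y_{n-j}+O(n^{-1/2}).
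\]
By the scaling relations, the limit law therefore holds on every vertical interval of every order.

The indicators of these intervals span a dense subspace of $L^1(Q,m^\perp)$, for any vertical crossing $Q$ of any tile. Hence the uniformly bounded functions $e_n=e^{i\theta\cdot Y_n}-e^{-\theta\cdot\Gamma\theta/2}$ satisfy $\int_Qh\,e_n\diff m^\perp\to0$ for all $h\in L^1(Q,m^\perp)$. Integrate horizontally and sum over the tiles. Dominated convergence gives $\int h\,e_n\diff\mu\to0$ for all $h\in L^1(\mu)$, and L\'evy's continuity theorem concludes the proof.
\end{proof}

\section{Ergodic integrals}\label{sec:integrals}
Both theorems follow from one extension of Proposition~\ref{prop:llt}, in which the first tile is replaced by a segment and the second by an observable.

\subsection{From crossings to integrals}

\begin{proposition}\label{prop:key}
Let $f$ be a bounded Borel function on $\tS$ with compact support, continuous at $\mu$-almost every point. Let $\cJ$ be a family of horizontal segments of bounded length, all contained in one compact set. For $J\in\cJ$ put
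\[
A^J_n(k)=\Lambda^{-n}e^{r\cdot k}\int_{\tT^{-n}D_kJ}f\diff s.
\]
Then $\sup_{J\in\cJ}\varepsilon_n\big(A^J,m(J)\mu(f)\big)\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
By linearity we may assume $f\ge0$. Fix $j\ge0$.

\emph{Approximating the segment.} The tiles cut $\tT^{-j}J$ into pieces. Let $W^+$ list, with repetitions, the tiles of all the pieces, and let $W^-$ list those of the complete crossings. Put
\[
m_j^\pm(J)=\Lambda^{-j}\sum_{R\in W^\pm}u(R).
\]
Then $m_j^-(J)\le m(J)\le m_j^+(J)$. The two bounds differ by the mass of at most two intervals of order $j$, which lie in a finite set of tiles depending only on $\cJ$. By Lemma~\ref{lem:leaf}, $m_j^\pm(J)\to m(J)$ as $j\to\infty$, uniformly on $\cJ$.

\emph{Approximating the observable.} Let $f_j^+(R')$ and $f_j^-(R')$ be the supremum and the infimum of $\int_{\tT^{-j}P'}f\diff s$ over the horizontal crossings $P'$ of $R'$. They vanish for all but finitely many $R'$. Put
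\[
\mu_j^\pm=\Lambda^{-j}\sum_{R'}v(R')f_j^\pm(R').
\]
Let $h_0$ exceed the heights of all tiles, and let $\omega_j(x)$ be the oscillation of $f$ on the open ball of radius $h_0\lambda^{-j}$ about $x$. The rectangle $\tT^{-j}R'$ has height less than $h_0\lambda^{-j}$. So, for every horizontal crossing $P'$ of $R'$,
\[
\Big|f_j^\pm(R')-\int_{\tT^{-j}P'}f\diff s\Big|\le\int_{\tT^{-j}P'}\omega_j\diff s.
\]
Integrating as in \eqref{eq:product} and summing over $R'$ gives $|\mu_j^\pm-\mu(f)|\le\mu(\omega_j)$. This tends to zero as $j\to\infty$, by dominated convergence.

\emph{Squeezing.} Let $n>2j$. The segment $\tT^{-j}D_kJ$ contains one crossing of $D_kR$ for each entry $R$ of $W^-$. It is covered by one crossing of $D_kR$ for each entry $R$ of $W^+$. The map $\tT^{-(n-2j)}$ turns a crossing of $D_kR$ into a concatenation of crossings, of which $N_{n-2j}(D_kR,R')$ belong to $R'$. After the last $j$ iterates, each of these contributes between $f_j^-(R')$ and $f_j^+(R')$ to the integral of $f$. Hence $A_n^-\le A_n^J\le A_n^+$, where
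\[
A_n^\pm(k)=\Lambda^{-2j}\sum_{R\in W^\pm}\sum_{R'}f_j^\pm(R')\,\Lambda^{-(n-2j)}e^{r\cdot k}N_{n-2j}(D_kR,R').
\]
These are finite sums, so by Proposition~\ref{prop:llt} the sequence $A^\pm$ is Gaussian of mass $m_j^\pm(J)\mu_j^\pm$. For fixed $j$, only finitely many lists $W^\pm$ occur as $J$ ranges over $\cJ$, because the segments $\tT^{-j}J$ have bounded length and lie in a compact set. Therefore
\[
\limsup_{n\to\infty}\,\sup_{J\in\cJ}\varepsilon_n\big(A^J,m(J)\mu(f)\big)\le\big(1+G(0)\big)\sup_{J\in\cJ}\max_\pm\big|m_j^\pm(J)\mu_j^\pm-m(J)\mu(f)\big|.
\]
The right side tends to zero as $j\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}
We show that the triple $(\Lambda/\lambda,\nu,\ell)$ satisfies \eqref{eq:eigen}. We may assume $g\ge0$, and we lift $g$ and $J$ to $\tS$. Choose a continuous compactly supported $\chi\ge0$ with $\sum_k\chi\circ D_k=1$, and let $f=\chi\,e^{-r\cdot\xi}g$. Then
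\[
\mu(f)=\nu(g),\qquad\sum_ke^{r\cdot k}f\circ D_k=e^{-r\cdot\xi}g,\qquad(e^{-r\cdot\xi}g)\circ\tT^{-n}=e^{-r\cdot\xi}\cL_r^ng.
\]
Using the first term of $\varepsilon_n$ in Proposition~\ref{prop:key}, we obtain
\begin{equation}\label{eq:mass}
(\Lambda/\lambda)^{-n}\int_Je^{-r\cdot\xi}\cL_r^ng\diff s=\sum_kA_n^J(k)\longrightarrow\nu(g)\,m(J).
\end{equation}
The same holds for every subsegment of $J$. So the positive measures $(\Lambda/\lambda)^{-n}e^{-r\cdot\xi}\cL_r^ng\diff s$ converge weakly on $J$ to $\nu(g)m$. Testing them against $e^{r\cdot\xi}\psi$ gives \eqref{eq:eigen}.

For uniqueness, the case $g=1$ of \eqref{eq:eigen} determines $\rho(r)$ and $\ell_r$, and the general case then determines $\nu_r$. By density, it suffices here to use smooth $\psi$ supported inside $J$, and smooth $g$ which are constant near each singular point.

Thus $\lambda\rho(r)=\Lambda(r)$, $\mu_r=\mu$, $\ell_r=\ell$ and $\Sigma=-\Gamma$. The remaining assertions follow from the analyticity of $\Lambda$, Proposition~\ref{prop:spec}(ii) and Lemma~\ref{lem:inv}.\qed

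\subsection{Proof of Theorem~\ref{thm:B}}
Let $\cJ$ consist of the horizontal segments of length at most $1$ which start in $\bigcup_aR_{a,0}$. Given $x$ and $t$, choose a tile $R_{a,k}$ containing $\tT^nx$. Since $t\le\lambda^n$, we can write $\tT^n\phi_{[0,t]}(x)=D_kJ$ with $J\in\cJ$. Using the second term of $\varepsilon_n$ in Proposition~\ref{prop:key}, we obtain
\[
\int_0^tf(\phi_sx)\diff s=\Lambda^ne^{-r\cdot k}A_n^J(k)=\frac{\Lambda^ne^{-r\cdot k}}{n^{d/2}}\left(\mu(f)\,m(J)\,G\Big(\frac{k-n\beta}{\sqrt n}\Big)+o(1)\right),
\]
uniformly in $x$.

Now $k=\xi(\tT^nx)+O(1)$, the function $G$ is Lipschitz, and $m$ is bounded on $\cJ$. So we may replace the Gaussian factor by
\[
G(Y_n(x))=\frac{e^{Z_n(x)}}{(2\pi)^{d/2}\sqrt{\det(-\Sigma)}},
\]
and we may replace $e^{-r\cdot k}$ by $e^{-r\cdot\xi(\tT^nx)}$ in front of the error term. In the main term, $m=e^{-r\cdot\xi}\ell_r$ and \eqref{eq:Delta} give
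\[
e^{-r\cdot k}m(J)=m(D_kJ)=e^{-r\cdot\xi(\tT^nx)}\,\Delta_r\big(T^np(x),t/\lambda^n\big).
\]
Since $\Lambda=\lambda\rho(r)$, this proves the formula. The limit law of $Z_n=\frac12Y_n\cdot\Sigma^{-1}Y_n$ follows from Proposition~\ref{prop:clt}.\qed

\begin{remark}
The function $\Delta_r(p(x),L)=e^{r\cdot\xi(x)}m(\phi_{[0,L]}(x))$ is continuous on its domain, because the convergence in \eqref{eq:mass} with $g=1$ is locally uniform in $J$. It is positive for $L>0$. For $\lambda^{-1}\le L\le1$ it is bounded away from $0$ and $\infty$, since every segment of such a length contains an interval of one fixed order.
\end{remark}

\end{document}
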